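# Pick Spaces with No Equivalent Complete Pick Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use perturbations of weighted shifts to compare the Pick property with the complete Pick property up to a change of norm. First, we show that every Hilbert function space which is a unital algebra has an equivalent norm with the Pick property; for a weighted shift, only the zeroth weight has to be changed. Second, we construct a weighted Hardy space on the disc in which Pick's theorem holds exactly, while the best constant for rows of length $t$ grows like $\sqrt t$, the fastest possible rate. No equivalent norm on this space has the complete Pick property. Finally, we show that its multiplier algebra is not isomorphic to the multiplier algebra of any complete Pick space.

## 1. Introduction

Let $\mathcal H$ be a Hilbert space of functions on a set $X$, with reproducing kernel $k$. We always assume that the functions $k_\lambda:=k(\cdot,\lambda)$ are linearly independent. For a Hermitian function $G$ on $X\times X$ we write $G\ge0$ if all the matrices $[G(\lambda_i,\lambda_j)]$ are positive semidefinite. A function $\Phi:X\to M_{s\times t}$ is a *multiplier* if $M_\Phi f:=\Phi f$ maps $\mathcal H^t$ into $\mathcal H^s$, and the scalar multipliers form an algebra $\operatorname{Mult}(\mathcal H)$. The function $\Phi$ is a multiplier of norm at most $C$ if and only if
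$$
\bigl(C^2I-\Phi(z)\Phi(w)^*\bigr)k(z,w)\ge0. \tag{1.1}
$$
Thus, if a contractive multiplier takes the values $W_1,\dots,W_n$ at distinct points $\lambda_1,\dots,\lambda_n$, then
$$
\bigl[(I-W_iW_j^*)\,k(\lambda_i,\lambda_j)\bigr]_{i,j=1}^n\ge0. \tag{1.2}
$$
The space has the *$M_{s\times t}$ Pick property* if (1.2) is always sufficient for such a multiplier to exist. The case $s=t=1$ is the *Pick property*. The *complete Pick property* is the $M_{s\times t}$ Pick property for all $s$ and $t$.

The complete property is well understood, by work of McCullough [10], Quiggin [12] and Agler and McCarthy [1], [2]. Every kernel of the form
$$
k(z,w)=\frac1{1-\langle b(z),b(w)\rangle}, \tag{1.3}
$$
where $b$ maps $X$ into the open unit ball of a Hilbert space, has the complete Pick property. Conversely, every zero-free complete Pick kernel has this form, with $b$ vanishing at some point, after a rescaling which leaves the multipliers unchanged. Consequently all the corresponding multiplier algebras are restrictions of multiplier algebras of Drury–Arveson spaces.

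Much less is known about the scalar property. Quiggin [13] found a kernel on four points which has the Pick property but not the complete Pick property, and further examples are due to Serra [14]. For the function theory of a space, however, the particular norm is usually immaterial. It is now common to call $\mathcal H$ a complete Pick space when *some equivalent* Hilbert norm has the complete Pick property (see [4]). In this sense every space on a finite set is a complete Pick space, so examples like Quiggin's leave the following question open.

*Does every space with the Pick property have an equivalent norm with the complete Pick property?*

This is the isomorphic form of the problem of scalar versus complete interpolation. We have not seen it stated in just this form, and we know of no earlier example that survives renorming. We answer it in the negative.

The idea of perturbing weights to separate a weak property from a strong one comes from the work of Curto and Lee [5] on the gap between subnormality and hyponormality for weighted shifts. They showed that the zeroth weight is the only one which a finite rank perturbation can move without destroying subnormality. They also showed that a weak positivity condition, quadratic hyponormality, can hold with a margin, and then survives perturbations which destroy the stronger condition. Here we move the zeroth weight to create a margin in the scalar Pick property. We then spend this margin on infinitely many finite rank perturbations, which damage the matrix Pick property more and more. The main results are these:

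(i) every Hilbert function space which is a unital algebra has an equivalent norm with the Pick property (Theorem 2.1);

(ii) an explicit weighted Hardy space has the Pick property, but fails the matrix Pick theorem even up to a constant, at the largest possible rate (Theorem 2.2);

(iii) its multiplier algebra is not isomorphic to that of any complete Pick space (Theorem 2.3).

In the last section we add:

(iv) an example with unbounded kernel (Theorem 6.2), and examples on the ball (Corollary 6.3);

(v) the exact constant with which the scalar Pick theorem implies the Pick theorem for rows (Proposition 6.4).

## 2. Statement of Main Results

Let $C_{s,t}(\mathcal H)\in[1,\infty]$ be the least constant $C$ such that all $s\times t$ data satisfying (1.2) can be interpolated by a multiplier of norm at most $C$. The infimum is attained, because by (1.1) closed balls of multipliers are compact under pointwise convergence. The $M_{s\times t}$ Pick property says that $C_{s,t}=1$.

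Padding the data with zero rows, and interpolating one column at a time, we get
$$
C_{1,t}\le C_{s,t}\le\sqrt t\;C_{s,1}. \tag{2.1}
$$
For $Y\subseteq X$, the space $\mathcal H|_Y$ with the quotient norm has kernel $k|_{Y\times Y}$. Hence (1.1) gives
$$
C_{s,t}(\mathcal H|_Y)\le C_{s,t}(\mathcal H). \tag{2.2}
$$
Now let $\mathcal H'$ be the same space with a Hilbert norm satisfying $\|f\|\le\|f\|'\le\kappa\|f\|$. Condition (1.2) says that multiplication by the data is contractive on $\mathcal H|_{\{\lambda_1,\dots,\lambda_n\}}$. Multiplier norms, on $\mathcal H$ and on its restrictions, change by at most a factor $\kappa$. Therefore
$$
C_{s,t}(\mathcal H)\le\kappa^2\,C_{s,t}(\mathcal H'). \tag{2.3}
$$
In particular, an equivalent complete Pick norm can exist only if $\sup_tC_{1,t}(\mathcal H)<\infty$.

Call $\mathcal H$ a *Hilbert function algebra* if it contains the constants and is closed under multiplication. Then $\operatorname{Mult}(\mathcal H)=\mathcal H$, and multiplication is a bounded bilinear map, by the closed graph theorem and uniform boundedness. Fix $o\in X$, let $\mathcal H_o:=\{f\in\mathcal H:f(o)=0\}$, and let $A$ and $B$ be the least constants with
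$$
\|fg\|\le A\|f\|\,\|g\|,\qquad |f(x)|\le B\|f\|\qquad(f,g\in\mathcal H_o,\ x\in X).
$$
Since $|f(x)|^n\le\|k_x\|A^{n-1}\|f\|^n$ for all $n$, we have $B\le A<\infty$. For $\delta>0$ define an equivalent norm by
$$
\|f\|_\delta^2:=|f(o)|^2+\delta^{-1}\|f-f(o)\|^2. \tag{2.4}
$$

**Theorem 2.1 (Perturbation of the Zeroth Weight).** *Let $\mathcal H$ be a Hilbert function algebra and let $t\ge1$. If $\delta\,t\,(A+B)^2\le1$, then $(\mathcal H,\|\cdot\|_\delta)$ has the $M_{s\times t}$ Pick property for every $s$.*

To explain the name, consider a *weighted Hardy space* on the unit disc $\mathbb D$, that is,
$$
k(z,w)=\sum_{n\ge0}a_n(z\bar w)^n,\qquad \|f\|^2=\sum_{n\ge0}\frac{|\hat f(n)|^2}{a_n}\qquad(a_0=1,\ a_n>0).
$$
Multiplication by $z$ is the weighted shift with weights $\alpha_n=\sqrt{a_n/a_{n+1}}$, and the space is an algebra exactly when this shift is strictly cyclic [15]. With $o=0$, passing to (2.4) replaces $\alpha_0$ by $\alpha_0/\sqrt\delta$ and leaves every other weight fixed. The space is called *regular* if $a_n/a_{n+1}\to1$.

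Our example is a modification of the space of functions with $f'\in H^2$. Let $h_1,h_2,\dots$ be numbers with $h_m\ge1$, and put
$$
N_m:=6^m,\qquad D(n):=\min\Bigl\{n,\ \min_{m\ge1}\bigl(h_m+2|n-N_m|\bigr)\Bigr\}\qquad(n\ge1). \tag{2.5}
$$
Then $D(n)=n$ outside the *windows* $\frac23N_m<n<2N_m$. In the norm below, each window contributes one finite rank perturbation of the shift.

**Theorem 2.2 (Failure of the Matrix Pick Theorem in Every Equivalent Norm).** *Let $\mathcal H$ be the weighted Hardy space with norm*
$$
\|f\|^2=|\hat f(0)|^2+1600\sum_{n\ge1}\frac{n^4}{D(n)^2}\,|\hat f(n)|^2. \tag{2.6}
$$

(i) *$\mathcal H$ is an algebra, and it has the $M_{s\times1}$ Pick property for every $s$.*

(ii) *$C_{1,t}(\mathcal H)\ge\sqrt t/(18h_m)$ whenever $t\le6^{m-1}$.*

(iii) *If $h_m=1$ for all $m$, then $\frac1{18}\sqrt t\le C_{s,t}(\mathcal H)\le\sqrt t$ for all $s,t$.*

(iv) *If $h_m=m$ for all $m$, then $\mathcal H$ is regular and $\sup_tC_{1,t}(\mathcal H)=\infty$.*

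*In cases* (iii) *and* (iv)*, no equivalent norm on $\mathcal H$ has the complete Pick property.*

By Theorem 2.1, each of these spaces has, for every $t$, an equivalent norm with the $M_{t\times t}$ Pick property. In cases (iii) and (iv) no single norm serves for all $t$. The next theorem shows that the obstruction is already present in the multiplier algebra.

**Theorem 2.3 (Failure of Universality).** *Let $\mathcal H$ be a Hilbert function algebra whose only idempotents are $0$ and $1$. If $\mathcal H$ is isomorphic, as an algebra, to the multiplier algebra of a space with the complete Pick property, then $\mathcal H$ has an equivalent norm with the complete Pick property.*

*In particular, the multiplier algebras of the Pick spaces in Theorem 2.2* (iii) *and* (iv) *are not isomorphic to the multiplier algebra of any complete Pick space.*

## 3. Proof of Theorem 2.1

For $\lambda\in X$ let $I_\lambda:=\{f\in\mathcal H:f(\lambda)=0\}$. Its kernel is
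$$
k^\lambda(z,w):=k(z,w)-\frac{k(z,\lambda)k(\lambda,w)}{k(\lambda,\lambda)}.
$$
Given points $\lambda_1,\dots,\lambda_n$, an $n\times n$ matrix $R$ and a function $G$ on $X\times X$, write $R\circ G:=[R_{ij}G(\lambda_i,\lambda_j)]$. We say that $k$ has property $(\mathrm P_t)$ if, for all distinct points $\lambda,\lambda_1,\dots,\lambda_n$ and every Hermitian matrix $R$ with at most $t$ negative eigenvalues,
$$
R\circ k\ge0\ \Longrightarrow\ R\circ k^\lambda\ge0. \tag{3.1}
$$
The following lemma is the standard one-point extension argument (cf. [1], [2], [12]). It rests on Parrott's theorem [11]: if one corner of a $2\times2$ operator matrix is free, and the row and the column not containing it are contractions, then the corner can be chosen so that the whole matrix is a contraction.

**Lemma 3.1.** *Property $(\mathrm P_t)$ implies the $M_{s\times t}$ Pick property for every $s$.*

*Proof.* Assume (1.2), and let $\lambda$ be a new point. For $\xi_1,\dots,\xi_n\in\mathbb C^s$ put $R_{ij}:=\xi_i^*(I-W_iW_j^*)\xi_j$. This is a Gram matrix minus a Gram matrix of rank at most $t$, so it has at most $t$ negative eigenvalues. By (1.2), $R\circ k\ge0$, and hence $R\circ k^\lambda\ge0$. Summing the entries, and recalling that the $\xi_i$ are arbitrary, we obtain
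$$
\bigl[(I-W_iW_j^*)\,k^\lambda(\lambda_i,\lambda_j)\bigr]\ge0. \tag{3.2}
$$

Let $\mathcal M:=\operatorname{span}\{k_{\lambda_i}\}$ and $\mathcal M':=\mathcal M+\mathbb Ck_\lambda$. For $V\in M_{s\times t}$ define $T_V:\mathcal M'\otimes\mathbb C^s\to\mathcal M'\otimes\mathbb C^t$ by
$$
T_V(k_{\lambda_i}\otimes\xi):=k_{\lambda_i}\otimes W_i^*\xi,\qquad T_V(k_\lambda\otimes\xi):=k_\lambda\otimes V^*\xi.
$$
By (1.2), $T_V$ is contractive on $\mathcal M\otimes\mathbb C^s$. Let $Q$ be the orthogonal projection onto $(\mathcal M'\ominus\mathbb Ck_\lambda)\otimes\mathbb C^t$. Then $QT_V$ annihilates $k_\lambda\otimes\mathbb C^s$ and sends $k^\lambda_{\lambda_i}\otimes\xi$ to $k^\lambda_{\lambda_i}\otimes W_i^*\xi$. So $QT_V$ is contractive by (3.2).

As $V$ varies, $T_V-T_0$ runs through all operators which vanish on $\mathcal M\otimes\mathbb C^s$ and have range in $k_\lambda\otimes\mathbb C^t$. Parrott's theorem gives $V$ with $\|T_V\|\le1$. This means that (1.2) still holds when $(\lambda,V)$ is added to the data.

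The data therefore extend to every larger finite set $\Lambda$. So the functions from $X$ to the closed unit ball of $M_{s\times t}$ which interpolate the data and satisfy (1.2) on $\Lambda$ form a nonempty compact set in the product topology. These sets have the finite intersection property. By (1.1), a common element is a contractive interpolating multiplier. $\square$

*Proof of Theorem 2.1.* In this proof $k$, inner products and orthogonality refer to $\|\cdot\|_\delta$. The constant $1$ is a unit vector orthogonal to $\mathcal H_o$, and for $f,g\in\mathcal H_o$,
$$
\|fg\|_\delta\le A\sqrt\delta\,\|f\|_\delta\|g\|_\delta,\qquad |f(x)|\le B\sqrt\delta\,\|f\|_\delta. \tag{3.3}
$$
Put $\gamma:=(A+B)\sqrt\delta$, so that $t\gamma^2\le1$.

**Claim 1.** *If $e\in I_\lambda$ and $g\in\mathcal H_o$, then $\|eg\|_\delta\le\gamma\|e\|_\delta\|g\|_\delta$.*

*Proof of Claim 1.* Write $e=e(o)+e'$ with $e'\in\mathcal H_o$. Then $\|e'\|_\delta\le\|e\|_\delta$ and $e(o)=-e'(\lambda)$. Now apply (3.3) to the two terms of $eg=-e'(\lambda)g+e'g$.

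**Claim 2.** *The kernel $k$ has property $(\mathrm P_t)$.*

*Proof of Claim 2.* Let $R$ have at most $t$ negative eigenvalues, and let $R\circ k\ge0$. Both hypotheses persist when $R_{ij}$ is replaced by $\bar c_iR_{ij}c_j$. It is therefore enough to show that the sum of the entries of $R\circ k^\lambda$ is nonnegative.

Consider the Hermitian form
$$
q(f):=\sum_{i,j}R_{ij}f(\lambda_i)\overline{f(\lambda_j)}\qquad(f\in\mathcal H).
$$
It is bounded, has finite rank, and has at most $t$ negative squares. Diagonalizing it on $I_\lambda$, we find a finite orthonormal system $\{u_m\}\cup\{e_1,\dots,e_r\}$ in $I_\lambda$, with $r\le t$, and positive numbers $\rho_m,\nu_l$, such that
$$
q(f)=\sum_m\rho_m|\langle f,u_m\rangle|^2-\sum_{l=1}^r\nu_l|\langle f,e_l\rangle|^2\qquad(f\in I_\lambda). \tag{3.4}
$$
Summing $q$ over an orthonormal basis of $I_\lambda$ gives
$$
\sum_{i,j}R_{ij}k^\lambda(\lambda_i,\lambda_j)=\sum_m\rho_m-\sum_{l=1}^r\nu_l. \tag{3.5}
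$$

Let $\{g_\mu\}$ be an orthonormal basis of $\mathcal H_o$, so that $k(z,w)=1+\sum_\mu g_\mu(z)\overline{g_\mu(w)}$. Fix $l$. The products $e_lg_\mu$ lie in $I_\lambda$. Using first $R\circ k\ge0$ and then (3.4), we get
$$
\begin{aligned}
0&\le\sum_{i,j}R_{ij}k(\lambda_i,\lambda_j)\,e_l(\lambda_i)\overline{e_l(\lambda_j)}
=q(e_l)+\sum_\mu q(e_lg_\mu)\\
&\le-\nu_l+\sum_m\rho_m\sum_\mu|\langle e_lg_\mu,u_m\rangle|^2.
\end{aligned}
$$
The inner sum equals $\|(M_{e_l}|_{\mathcal H_o})^*u_m\|_\delta^2$, which is at most $\gamma^2$ by Claim 1. Hence $\nu_l\le\gamma^2\sum_m\rho_m$ for every $l$, and so
$$
\sum_{l=1}^r\nu_l\le t\gamma^2\sum_m\rho_m\le\sum_m\rho_m.
$$
Thus (3.5) is nonnegative, and Claim 2 follows.

The theorem is now a consequence of Lemma 3.1. $\square$

**Corollary 3.2.** *Every unital commutative semisimple Banach algebra which is linearly homeomorphic to a Hilbert space is isomorphic to the multiplier algebra of a space with the Pick property.*

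*Proof.* Distinct characters are linearly independent, so the Gelfand transform realizes the algebra as a Hilbert function algebra. Apply Theorem 2.1. $\square$

For many familiar algebras the same renorming gives the complete Pick property, for an elementary reason.

**Example 3.3.** Let $K$ be the kernel of $\mathcal H_o$, and suppose that $CK-K^2\ge0$ for some $C>0$. Then $|K|\le C$. For $\delta<1/C$, the kernel $1+\delta K$ of the norm (2.4) satisfies
$$
1-\frac1{1+\delta K}=\sum_{j\ge0}(\delta K)^{2j}\bigl(\delta K-\delta^2K^2\bigr)\ge0
$$
by the Schur product theorem. So it has the form (1.3). This applies, for instance, to $K=\sum_{n\ge1}n^{-2}(z\bar w)^n$, the space we perturb in (2.6).

For weighted Hardy spaces the hypothesis of Example 3.3 reads $\sup_na_n^{-1}\sum_ia_ia_{n-i}<\infty$. This is the classical sufficient condition for strict cyclicity (see [9], [15]), and Fricke [6] showed that it is not necessary. Our example has to be an algebra of this less familiar kind.

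## 4. Proof of Theorem 2.2

We begin with a lower bound for the Pick constants of a weighted Hardy space.

**Lemma 4.1.** *Let $\mathcal H$ be a weighted Hardy space, let $S\subseteq\{1,\dots,p-1\}$ have $t\ge1$ elements, and put*
$$
\tau_n:=\frac1{a_n}\sum_{i\in S,\ i\le n}a_ia_{n-i}.
$$
*Then $\tau_N\le C_{1,t}(\mathcal H)^2\max_{n<p}\tau_n$ for every $N$.*

*Proof.* We may assume that $C:=C_{1,t}(\mathcal H)$ is finite. Fix $\sigma>\max_{n<p}\tau_n$ and consider the row $\Phi(z):=(\sqrt{a_i}\,z^i)_{i\in S}$. Then
$$
\bigl(\sigma-\Phi(z)\Phi(w)^*\bigr)k(z,w)=\sum_{n\ge0}a_n(\sigma-\tau_n)(z\bar w)^n. \tag{4.1}
$$
On the set $\Lambda_r:=\{z:z^p=r^p\}$ we have $(z\bar w)^p=r^{2p}$. There (4.1) equals $\sum_{n<p}c_n(r)(z\bar w)^n$, where
$$
c_n(r):=\sum_{l\ge0}a_{n+lp}(\sigma-\tau_{n+lp})r^{2lp}\longrightarrow a_n(\sigma-\tau_n)>0\qquad(r\to0).
$$
So (4.1) is positive semidefinite on $\Lambda_r$ for small $r>0$. Hence there is a row multiplier $\Psi_r$ of norm at most $C\sqrt\sigma$ which agrees with $\Phi$ on $\Lambda_r$.

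The $\Psi_r$ are holomorphic and uniformly bounded. Along a sequence $r\to0$ they converge locally uniformly to some $\Psi$, whose multiplier norm is at most $C\sqrt\sigma$ by (1.1). By the maximum principle, the holomorphic functions $(\Psi_r-\Phi)/(z^p-r^p)$ remain bounded on $|z|\le\frac12$. Therefore $\Psi-\Phi$ is divisible by $z^p$.

Let $f\in\mathcal H^t$ have $i$-th component $\sqrt{a_i}\,a_{N-i}z^{N-i}$ if $i\le N$, and $0$ otherwise. Then $\|f\|^2=a_N\tau_N$. The coefficient of $z^N$ in $\Psi f$ involves only Taylor coefficients of $\Psi$ of order less than $p$, so it also equals $a_N\tau_N$. Consequently
$$
a_N\tau_N^2\le\|\Psi f\|^2\le C^2\sigma\,a_N\tau_N.
$$
Now let $\sigma$ decrease to $\max_{n<p}\tau_n$. $\square$

*Proof of Theorem 2.2.* From (2.5) we have
$$
1\le D(n)\le n,\qquad |D(n)-D(n')|\le2|n-n'|. \tag{4.2}
$$
Put $\omega_n:=n^2/D(n)\ge n$, and write
$$
\|f\|_*^2:=|\hat f(0)|^2+\sum_{n\ge1}\omega_n^2|\hat f(n)|^2.
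$$
The norm (2.6) is obtained from $\|\cdot\|_*$ by (2.4), with $o=0$ and $\delta=1/1600$. Its kernel has coefficients
$$
a_0=1,\qquad a_n=\delta\,D(n)^2/n^4\le\delta/n^2\quad(n\ge1).
$$

**Claim 1.** *For every $j\ge1$, $\ \sum_{j<n\le2j}D(n)^{-2}\le\frac94$.*

*Proof of Claim 1.* If $D(n)<n$, then $n$ lies in the $m$-th window for some $m$ with $D(n)\ge1+2|n-N_m|$. The $m$-th window ends at $2N_m$ and the next one begins at $4N_m$. Hence $(j,2j]$ meets at most one window, and the sum is at most
$$
\sum_{n\ge2}\frac1{n^2}+\sum_{l\in\mathbb Z}\frac1{(1+2|l|)^2}=\frac{\pi^2}6+\frac{\pi^2}4-2<\frac94.
$$

**Claim 2.** *If $f(0)=g(0)=0$, then $\|fg\|_*\le35\|f\|_*\|g\|_*$.*

*Proof of Claim 2.* Let $1\le i\le j$ and $n=i+j$. By (4.2),
$$
\frac{\omega_n}{\omega_i\omega_j}=\frac{n^2}{j^2}\cdot\frac{D(i)}{i^2}\cdot\frac{D(j)}{D(n)}\le\frac4i\cdot\frac{D(n)+2i}{D(n)}=\frac4i+\frac8{D(n)}.
$$
Put $u_n:=\omega_n|\hat f(n)|$ and $v_n:=\omega_n|\hat g(n)|$. Then $\omega_n|\widehat{fg}(n)|\le E_n(u,v)+E_n(v,u)$, where
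$$
E_n(u,v):=4\sum_{\substack{i+j=n\\1\le i\le j}}\frac{u_i}i\,v_j+\frac8{D(n)}\sum_{\substack{i+j=n\\1\le i\le j}}u_iv_j.
$$
Since $\sum_iu_i/i\le\frac\pi{\sqrt6}\|u\|_2\le1.3\|u\|_2$, Young's inequality bounds the $\ell^2$ norm of the first term by $5.2\|u\|_2\|v\|_2$. By the Cauchy–Schwarz inequality and Claim 1, the square of the $\ell^2$ norm of the second term is at most
$$
64\|u\|_2^2\sum_n\frac1{D(n)^2}\sum_{n/2\le j<n}v_j^2
=64\|u\|_2^2\sum_jv_j^2\sum_{j<n\le2j}\frac1{D(n)^2}\le144\|u\|_2^2\|v\|_2^2.
$$
As $2(5.2+12)<35$, Claim 2 follows.

Thus $\mathcal H$ is an algebra. For the norm $\|\cdot\|_*$ we have $A\le35$ and $B\le(\sum_n\omega_n^{-2})^{1/2}\le1.3$. Hence $\delta(A+B)^2<1$, and Theorem 2.1 gives (i).

**Claim 3.** *If $t\le6^{m-1}$, then $C_{1,t}(\mathcal H)^2\ge\dfrac{16\,\delta\,t}{3h_m^2}$.*

*Proof of Claim 3.* Let $N:=N_m$ and $p:=N/2$. The interval $[N/3,2N/3]$ meets no window, so $a_n=\delta/n^2$ on it. There are $6^{m-1}$ integers in $[N/3,N/2)$; let $S$ consist of $t$ of them.

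If $n<N/3$, then $\tau_n=0$. If $N/3\le n<p$ and $i\in S$, then $a_i/a_n=n^2/i^2\le\frac94$, and so
$$
\tau_n\le\frac94\sum_{j\ge0}a_j\le\frac94\Bigl(1+\frac{\pi^2}6\delta\Bigr)<3.
$$
On the other hand, $a_N\le\delta h_m^2/N^4$. For $i\in S$ both $i$ and $N-i$ lie in $[N/3,2N/3]$, so
$$
a_ia_{N-i}=\frac{\delta^2}{i^2(N-i)^2}\ge\frac{16\,\delta^2}{N^4}.
$$
Hence $\tau_N\ge16\,\delta\,t/h_m^2$, and Lemma 4.1 gives Claim 3.

Since $16\delta/3=1/300>1/18^2$, we obtain (ii). Assertion (iii) follows from (i), (ii) and (2.1).

If $h_m=m$, then $D(n)\to\infty$. By (4.2), $D(n+1)/D(n)\to1$, so $\mathcal H$ is regular. Taking $t=6^{m-1}$ in (ii) gives the rest of (iv). The last assertion of the theorem follows from (2.3). $\square$

The proof of Claim 3 is valid for every $\delta\le\frac15$. With $h_m\equiv1$, it shows that the $M_{1\times t}$ Pick property then fails whenever $\delta>3/(16t)$. So the order $1/t$ of the threshold in Theorem 2.1 cannot be improved.

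## 5. Proof of Theorem 2.3

We use two known results.

**Lemma 5.1** ([2, Lemma 7.2]). *If a kernel $\ell$ on $Y$ has the Pick property, then $Y$ can be partitioned so that $\ell(y,y')\ne0$ exactly when $y$ and $y'$ belong to the same class.*

**Lemma 5.2** ([3]). *Let $\mathcal K$ have a kernel of the form* (1.3)*, with $b(y_0)=0$. Then every $f\in\mathcal K$ can be written as $f=\varphi/(1-\psi)$, where $\varphi,\psi\in\operatorname{Mult}(\mathcal K)$, $\|M_\psi\|\le1$ and $\psi(y_0)=0$.*

*Proof of Theorem 2.3.* Let $\mathcal K$ be a space on $Y$ with complete Pick kernel $\ell$, put $\mathcal A:=\operatorname{Mult}(\mathcal K)$, and let $\pi:\mathcal H\to\mathcal A$ be an algebra isomorphism. For each $y\in Y$ the map $f\mapsto(\pi f)(y)$ is a character, hence continuous. By the closed graph and open mapping theorems, $\pi$ is a homeomorphism. In particular, $\mathcal A$ is a reflexive Banach space.

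The characteristic function of each class in Lemma 5.1 is an idempotent of $\mathcal A$. So there is only one class, and $\ell$ is zero-free. After rescaling we may assume that $\ell$ has the form (1.3), with $b(y_0)=0$. Then $1=\ell_{y_0}\in\mathcal K$, and so $\mathcal A\subseteq\mathcal K$.

**Claim.** *$\mathcal K=\mathcal A$, with equivalent norms.*

*Proof of Claim.* Let $f=\varphi/(1-\psi)$ be as in Lemma 5.2. Positivity of the Pick matrix of $\psi$ at $y_0$ and $y$ gives $(1-|\psi(y)|^2)\ell(y,y)\ge1$. Hence $\psi^n\to0$ pointwise.

The sequence $(\psi^n)$ is bounded in the reflexive space $\mathcal A$. It therefore has a weakly convergent subsequence, whose limit must be $0$. So no character of $\mathcal A$ takes the value $1$ at $\psi$. Thus $1-\psi$ is invertible in $\mathcal A$, and $f\in\mathcal A$. The norms are equivalent by the open mapping theorem.

By the Claim, $\|f\|':=\|\pi f\|_{\mathcal K}$ is an equivalent Hilbert norm on $\mathcal H$. We compute its kernel $\tilde k$. For $x\in X$, the functional $\chi_x(\varphi):=(\pi^{-1}\varphi)(x)$ is a bounded character of $\mathcal K$. Let $g_x\in\mathcal K$ represent it, so that $\tilde k(x,x')=\langle g_{x'},g_x\rangle$.

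Let $b_i$ be the coordinates of $b$ in an orthonormal basis. The identity $(1-\sum_ib_i(y)\overline{b_i(y')})\ell(y,y')=1$ shows that the $b_i$ are multipliers, and that
$$
\sum_iM_{b_i}M_{b_i}^*=I-\langle\,\cdot\,,1\rangle1
$$
in the weak operator topology. Since $\chi_x$ is multiplicative, $M_{b_i}^*g_x=\overline{\chi_x(b_i)}\,g_x$ and $\langle1,g_x\rangle=1$. Applying the operator identity to $g_{x'}$ and pairing with $g_x$, we get
$$
\tilde k(x,x')\sum_i\chi_x(b_i)\overline{\chi_{x'}(b_i)}=\tilde k(x,x')-1.
$$
Put $\beta(x):=(\chi_x(b_i))_i$. Then $\|\beta(x)\|^2=1-1/\tilde k(x,x)<1$ and $\tilde k(x,x')=1/(1-\langle\beta(x),\beta(x')\rangle)$. By (1.3), the norm $\|\cdot\|'$ has the complete Pick property.

The spaces in Theorem 2.2 consist of holomorphic functions on $\mathbb D$, so their only idempotents are $0$ and $1$. This gives the last assertion. $\square$

## 6. Other Related Results

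### §6.1 Unbounded Kernels

The kernel of a Hilbert function algebra is bounded. To see that boundedness is not the source of the phenomenon, we use a monotonicity property of $(\mathrm P_t)$.

**Proposition 6.1.** *Let $k_1$ be a zero-free kernel with property $(\mathrm P_t)$. Let $G\ge0$ satisfy $G(x,x)k_1(x,x)<1$ for all $x$. Then the formula $1/k=1/k_1-G$ defines a kernel $k$ with property $(\mathrm P_t)$.*

*Proof.* We have $|Gk_1|<1$, so $k=\sum_{j\ge0}G^jk_1^{j+1}$ is a zero-free kernel with $k-k_1\ge0$.

Fix $\lambda$. For a Hermitian function $L$ with $L(\lambda,\lambda)>0$, put
$$
(\Sigma L)(z,w):=\frac{L(z,\lambda)L(\lambda,w)}{L(\lambda,\lambda)}-L(z,w).
$$
With $\lambda_0:=\lambda$, completing the square gives
$$
\sum_{i,j=1}^n\bar c_ic_j(\Sigma L)(\lambda_i,\lambda_j)=-\min_{c_0\in\mathbb C}\sum_{i,j=0}^n\bar c_ic_jL(\lambda_i,\lambda_j).
$$
Since $1/k_1-1/k\ge0$, it follows that
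$$
\Sigma(1/k)-\Sigma(1/k_1)\ge0. \tag{6.1}
$$
Moreover, every zero-free kernel satisfies
$$
k^\lambda(z,w)=\frac{k(z,\lambda)k(\lambda,w)}{k(\lambda,\lambda)}\;k(z,w)\;\Sigma(1/k)(z,w). \tag{6.2}
$$

Now let $R$ have at most $t$ negative eigenvalues, and let $P:=R\circ k\ge0$. The matrix $R_1:=P\circ(1/k_1)=R+P\circ G$ also has at most $t$ negative eigenvalues, and $R_1\circ k_1=P\ge0$. Property $(\mathrm P_t)$ and (6.2), both applied to $k_1$, give $P\circ\Sigma(1/k_1)\ge0$. By (6.1) and the Schur product theorem, $P\circ\Sigma(1/k)\ge0$. By (6.2), $R\circ k^\lambda\ge0$. $\square$

**Theorem 6.2 (Unbounded Kernels).** *There is a Hilbert space of holomorphic functions on $\mathbb D$ with unbounded kernel which has the $M_{s\times1}$ Pick property for every $s$, but no equivalent norm with the complete Pick property.*

*Proof.* Let $\mathcal H$ be the space in Theorem 2.2(iii), and let $k_1$ be its kernel. This kernel is zero-free, because $\sum_{n\ge1}a_n<1$. It has property $(\mathrm P_1)$, by Claim 2 in the proof of Theorem 2.1.

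Choose a Blaschke sequence $Z$ of distinct points which accumulates at every point of the unit circle, and let $\Theta$ be its Blaschke product. Put $c:=(\sum_{n\ge0}a_n)^{-1}$ and define
$$
\frac1{k(z,w)}:=\frac1{k_1(z,w)}-c\,\Theta(z)\overline{\Theta(w)}.
$$
By Proposition 6.1 and Lemma 3.1, $k$ has the $M_{s\times1}$ Pick property for every $s$. Along any radius on which $|\Theta|\to1$ we have $k(z,z)\to\infty$.

Suppose that the space with kernel $k$ had an equivalent complete Pick norm. By (2.2), so would its restriction to $Z$. That restriction is $\mathcal H|_Z$, since $k=k_1$ on $Z\times Z$. Functions in $\mathcal H$ extend continuously to $\overline{\mathbb D}$, so restriction to $Z$ is injective. Hence $\operatorname{Mult}(\mathcal H|_Z)=\mathcal H|_Z$ is isomorphic to $\mathcal H$, contrary to Theorem 2.3. $\square$

### §6.2 The Ball and the Best Constant

**Corollary 6.3.** *Let $a_n$ be the kernel coefficients of the space in Theorem 2.2, and let $d\ge1$. All conclusions of Theorems 2.2 and 2.3 about that space hold for the kernel $\sum_na_n\langle z,w\rangle^n$ on the unit ball of $\mathbb C^d$.*

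*Proof.* If $f=\sum_nf_n$ is the homogeneous expansion, then $\|f\|^2=\sum_n\|f_n\|_{H^2_d}^2/a_n$, where $H^2_d$ is the Drury–Arveson space. Under the identification of $H^2_d$ with symmetric Fock space (see [8]), the product of two homogeneous polynomials is an orthogonal projection of their tensor product. Hence $\|f_ig_j\|_{H^2_d}\le\|f_i\|_{H^2_d}\|g_j\|_{H^2_d}$.

Claim 2 of Section 4 therefore holds with $|\hat f(n)|$ replaced by $\|f_n\|_{H^2_d}$, and the bound for $B$ is unchanged. So Theorem 2.1 applies as before. The lower bounds follow from (2.2) by restricting to a disc through the origin, and then (2.3) and Theorem 2.3 apply. $\square$

By (2.1), the Pick property implies $C_{1,t}\le\sqrt t$. This trivial estimate is exactly the best one.

**Proposition 6.4.** *For every $t$, the supremum of $C_{1,t}$ over all weighted Hardy spaces with the Pick property is $\sqrt t$.*

*Proof.* Fix $0<\theta<1$ and put $N:=t+1$. For $0<\varepsilon<\theta^2$ let
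$$
a_0:=1,\qquad a_1=\dots=a_t:=\varepsilon,\qquad a_N:=\varepsilon^2/\theta^2,\qquad a_n:=\varepsilon/n^2\quad(n>N).
$$
Then $a_n\le N^2\varepsilon/n^2$ for all $n\ge1$, and $a_n\ge\varepsilon/n^2$ for $n\ne N$. It follows that $a_n^{-1}\sum_{0<i<n}a_ia_{n-i}=O(\varepsilon)$, uniformly in $n\ne N$.

Let $f(0)=g(0)=0$. By the Cauchy–Schwarz inequality,
$$
\sum_{n\ne N}\frac{|\widehat{fg}(n)|^2}{a_n}\le O(\varepsilon)\,\|f\|^2\|g\|^2,\qquad
\frac{|\widehat{fg}(N)|^2}{a_N}\le\theta^2\|f\|^2\|g\|^2.
$$
The second bound uses $a_ia_{N-i}=\theta^2a_N$ for $0<i<N$. Thus $A^2\le\theta^2+O(\varepsilon)$ and $B^2=O(\varepsilon)$. For small $\varepsilon$, Theorem 2.1 with $\delta=1$ gives the Pick property.

Now take $S=\{1,\dots,t\}$ and $p=N$ in Lemma 4.1. Then $\tau_n\le1+t\varepsilon$ for $n<N$, while $\tau_N=t\theta^2$. Hence $C_{1,t}^2\ge t\theta^2/(1+t\varepsilon)$. Let $\varepsilon\to0$ and then $\theta\to1$. $\square$

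The kernel in Theorem 6.2 is not rotation invariant, and we do not know whether this can be arranged.

**Question 6.5.** *Is there a weighted Hardy space with $\sum_na_n=\infty$ which has the Pick property but no equivalent complete Pick norm?*

## References

[1] J. Agler and J. E. McCarthy, *Complete Nevanlinna–Pick kernels*, J. Funct. Anal. 175 (2000), 111–124.

[2] J. Agler and J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces*, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

[3] A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, *The Smirnov class for spaces with the complete Pick property*, J. London Math. Soc. (2) 96 (2017), 228–242.

[4] A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, *Radially weighted Besov spaces and the Pick property*, in: Analysis of Operators on Function Spaces, Birkhäuser, 2019; arXiv:1807.00730.

[5] R. E. Curto and W. Y. Lee, *$k$-hyponormality of finite rank perturbations of unilateral weighted shifts*, Trans. Amer. Math. Soc. 357 (2005), 4719–4737.

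[6] G. H. Fricke, *A note on strictly cyclic shifts on $\ell_p$*, Internat. J. Math. Math. Sci. 1 (1978), 203–208.

[7] C. Gu and S. Luo, *Multiplication and composition operators on the derivative Hardy space $S^2(\mathbb D)$*, arXiv:1808.10041. (This paper shows that the Pick property of the space $\{f:f'\in H^2\}$ depends on the choice of norm.)

[8] M. Hartz, *An invitation to the Drury–Arveson space*, arXiv:2204.01559.

[9] E. Kerlin and A. Lambert, *Strictly cyclic shifts on $\ell_p$*, Acta Sci. Math. (Szeged) 35 (1973), 87–94.

[10] S. McCullough, *Carathéodory interpolation kernels*, Integral Equations Operator Theory 15 (1992), 43–71.

[11] S. Parrott, *On a quotient norm and the Sz.-Nagy–Foiaş lifting theorem*, J. Funct. Anal. 30 (1978), 311–328.

[12] P. Quiggin, *For which reproducing kernel Hilbert spaces is Pick's theorem true?*, Integral Equations Operator Theory 16 (1993), 244–266.

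[13] P. Quiggin, *Generalisations of Pick's Theorem to Reproducing Kernel Hilbert Spaces*, Ph.D. thesis, Lancaster University, 1994.

[14] A. Serra, *New examples of non-complete Pick kernels*, Integral Equations Operator Theory 53 (2005), 553–572.

[15] A. L. Shields, *Weighted shift operators and analytic function theory*, in: Topics in Operator Theory, Math. Surveys 13, Amer. Math. Soc., 1974, 49–128.
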